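\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GW}{\textup{\textbf{GW}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dif}{\,\mathrm{d}}

\title{The tagged particle in the biased exclusion process on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let particles perform $\lambda$-biased random walks under the exclusion rule on a Galton--Watson tree without leaves and with offspring mean $\m\in(1,\infty)$, starting from a reversible product measure. We determine the speed of a tagged particle for every $\lambda\neq1$, in the constant speed model and in the variable speed model. This answers a question of Gantert and Schmid. The tagged particle is transient if and only if $1/\m<\lambda<\m$. For $1<\lambda<\m$, where the bias points towards the root, it is blocked only finitely often and has the speed of a single random walk. For $\lambda<1$, where the bias points away from the root, its distance from the root grows at most logarithmically in time.
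\end{abstract}

\noindent\textbf{Keywords:} Exclusion process, Galton--Watson trees, tagged particle, biased random walk\\
\textbf{AMS subject classification:} 60K35, 60K37

\section{Introduction}

The $\lambda$-biased random walk on a rooted tree gives weight $\lambda$ to the parent of its current position and weight $1$ to each child. On a Galton--Watson tree without leaves and with offspring mean $\m$, it escapes at a positive speed whenever $\lambda<\m$. We ask what becomes of such a walker when it shares the tree with other walkers and no two of them may occupy the same site. Gantert and Schmid \cite{GS} studied this problem in equilibrium for $\lambda=1$. At the end of their article, they asked for the speed of the tagged particle in the presence of a bias.

We answer this question for all $\lambda\neq1$, for both of their models and under their assumptions on the tree. The exclusion rule turns out to reverse the role of the bias. A moderate bias towards the root thins out the particles far from the root, and the tagged particle escapes as if it were alone. An arbitrarily weak bias away from the root fills the tree with particles, and the tagged particle needs a time exponential in $n$ to reach level $n$.

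The methods for $\lambda=1$ start from an explicit invariant probability measure for the environment seen from the tagged particle. For $\lambda\ne1$ the equilibrium density depends on the level, and we have no such measure. Instead, we use that either the particles or the holes are exponentially rare at deep levels. This alone does not show that the tagged particle rarely meets them. For $\lambda$ close to $1$, large groups of the rare species are present somewhere on every deep level, and such a group might travel with the tagged particle. Our main estimate, Proposition \ref{pro:escape}, excludes this. At a suitable branching point, a member of the rare species has a fixed chance never to meet anything again. This holds for all configurations outside a set which is small enough for a union bound over the whole tree, so we never need the law of the configuration given the position of the tagged particle.

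\subsection{Outline of the paper}

The model, the results and earlier work are described in Sections \ref{sec:model} to \ref{sec:related}. Section \ref{sec:trees} contains two facts on the geometry of the tree. In Section \ref{sec:stat}, we set up a $\sigma$-finite reversible measure for the configuration together with the tagged particle. In Section \ref{sec:trans}, we use its Dirichlet form to decide transience and to bound occupation times. The escape estimate is proved in Section \ref{sec:escape} and applied to both directions of the bias in Section \ref{sec:speed}. We end with open problems and an appendix containing two auxiliary proofs.

\subsection{The model}\label{sec:model}

Let $Z$ have the \textbf{offspring distribution} $(p_k)_{k\ge0}$, and assume that
\begin{equation}\label{eq:standing}
p_0=0\qquad\text{and}\qquad \m:=\E[Z]\in(1,\infty).
\end{equation}
We write $\GW$ for the law of the corresponding Galton--Watson tree. Let $(T,o)$ be the \textbf{augmented Galton--Watson tree}, in which the root $o$ receives one extra child, and let $V$ be its vertex set. A vertex $x$ has level $|x|$, parent $x^-$ and $Z_x$ children. The subtree formed by $x$ and its descendants is $T_x$. Set $V_n=\{x:|x|=n\}$ and $B_n=\{x:|x|\le n\}$. The level $|e|$ of an edge is the larger of the levels of its endpoints.

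Fix a \textbf{bias} $\lambda>0$. A particle at $x$ attempts to jump at the rates
\[
p(x,x^-)=\frac{\lambda}{s(x)},\qquad p(x,y)=\frac1{s(x)}\quad\text{for each child $y$ of $x$}.
\]
In the \textbf{variable speed model}, $s\equiv1$. In the \textbf{constant speed model}, $s(x)=\lambda+Z_x$ for $x\neq o$ and $s(o)=Z_o$. The \textbf{biased exclusion process} $(\eta_t)_{t\ge0}$ on $\{0,1\}^V$ is built from independent Poisson clocks of rate $p(x,y)$ on the oriented edges. When the clock of $(x,y)$ rings, a particle at $x$ moves to $y$ if $y$ is vacant. The rates are bounded and the critical percolation probability of $T$ is $1/\m$. Hence the edges which ring in a short time interval form finite clusters and the process is well defined, see \cite[Appendix]{GS}.

For $\alpha\in(0,\infty)$, let $\nu$ be the product measure with marginals
\begin{equation}\label{eq:nu}
\rho_x:=\nu(\eta(x)=1)=\frac{a(x)}{1+a(x)},\qquad a(x):=\alpha\, s(x)\lambda^{-|x|}.
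\end{equation}
Since $a(x)p(x,y)=a(y)p(y,x)$, these are the non-degenerate reversible product measures, see \cite[Chapter VIII, Section 2]{Lig}. For $\lambda=1$ they are the measures used in \cite{GS}. We start from the \textbf{Palm measure} $\nu(\,\cdot\mid\eta(o)=1)$ and write $P$ for the law of the process on the given tree. The particle which starts at $o$ is the \textbf{tagged particle}, and $X_t$ is its position at time $t$. It is \textbf{transient} if $|X_t|\to\infty$ almost surely, and \textbf{recurrent} if almost surely $X_t=o$ for arbitrarily large $t$.

\subsection{Main results}\label{sec:main}

For $1<\lambda<\m$, the discrete time $\lambda$-biased random walk has almost surely a deterministic speed $v_\lambda>0$, see \cite{LPP96}. A\"id\'ekon \cite{Aid} showed that
\begin{equation}\label{eq:aidekon}
v_\lambda=\E\left[\frac{(Z-\lambda)\,\xi_0}{\lambda-1+\sum_{i=0}^Z\xi_i}\right]\Bigg/\;\E\left[\frac{(Z+\lambda)\,\xi_0}{\lambda-1+\sum_{i=0}^Z\xi_i}\right].
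\end{equation}
Here the $\xi_i$ are independent of each other and of $Z$. Each is distributed as the probability, given the tree, that the walk started at a vertex $x\ne o$ never visits $x^-$. In particular, $v_\lambda<1$.

The following three theorems hold under \eqref{eq:standing}, in both models, for every $\alpha\in(0,\infty)$ and for almost every tree.

\begin{theorem}\label{thm:speed}
Let $\lambda\neq1$. Then $P$-almost surely
\[
\lim_{t\to\infty}\frac{|X_t|}{t}=
\begin{cases}
v_\lambda&\text{for $1<\lambda<\m$ in the constant speed model},\\[2pt]
\dfrac{2\lambda v_\lambda}{1-v_\lambda}&\text{for $1<\lambda<\m$ in the variable speed model},\\[8pt]
0&\text{for $\lambda<1$ and for $\lambda\ge\m$}.
\end{cases}
\]
Moreover, for $1<\lambda<\m$, almost surely only finitely many jumps of the tagged particle are suppressed.
\end{theorem}

\begin{theorem}\label{thm:trans}
Let $\lambda\ne1$. The tagged particle is transient if $1/\m<\lambda<\m$, and recurrent otherwise.
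\end{theorem}

For a bias away from the root, we describe the growth of $X^*_t:=\max_{t'\le t}|X_{t'}|$.

\begin{theorem}\label{thm:log}
Let $\lambda<1$. Then the following holds $P$-almost surely.
\begin{itemize}
\item[(i)] We have $X^*_t=O(\log t)$.
\item[(ii)] If $\lambda>1/\m$, then
\[
\frac1{\log\m}\le\liminf_{t\to\infty}\frac{X^*_t}{\log t}\le\limsup_{t\to\infty}\frac{X^*_t}{\log t}\le\frac1{\log(1/\lambda)}.
\]
\item[(iii)] Let $\lambda>1/\m$ and $Z\ge2$. In the constant speed model, assume also that all moments of $Z$ are finite. Then
\[
\lim_{t\to\infty}\frac{X^*_t}{\log t}=\frac1{\log(1/\lambda)},
\]
and the total time which the tagged particle spends in $B_n$ is $\lambda^{-n+o(n)}$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The speed does not depend on $\alpha$, although there are infinitely many particles for all $\lambda<\m$.
\item[(ii)] For $Z\equiv d$ in the variable speed model, a single walk has speed $d-\lambda$ for all $\lambda<d$. The tagged particle has speed $d-\lambda$ for $1<\lambda<d$ and speed $0$ for $\lambda<1$. So its speed is discontinuous at $\lambda=1$.
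\item[(iii)] The extra assumptions in Theorem \ref{thm:log}(iii) are used nowhere else. We do not determine the exact constant in the logarithmic law without them.
\end{itemize}
\end{remark}

\subsection{Related work}\label{sec:related}

Lyons \cite{Ly} identified $\lambda=\m$ as the threshold for transience of a single biased walk. Its speed was studied by Lyons, Pemantle and Peres \cite{LPP95,LPP96} and by A\"id\'ekon \cite{Aid}. See \cite{Sch} for recent work on its dependence on $\lambda$, and \cite{LP} for background on electrical networks and branching processes.

For translation invariant exclusion processes on $\mathbb Z^d$, Saada \cite{Sa} proved a law of large numbers for the tagged particle. Tagged particles with unbiased jumps were considered on regular trees in \cite{CCGS} and on Galton--Watson trees in \cite{GS}. From these two articles we use only the construction of the process. Gantert, Georgiou and Schmid \cite{GGS} studied the totally asymmetric process on Galton--Watson trees with a reservoir at the root, including the level at which the first $n$ particles separate. In their model, particles in different subtrees never meet again. In ours, particles also arrive from arbitrarily deep levels.

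In the physics literature, the filling of side branches by biased hard-core particles goes back to Ramaswamy and Barma \cite{RB}. The motion of a tracer by means of rare vacancies was analysed on $\mathbb Z^2$ by Brummelhuis and Hilhorst \cite{BH}. We know of no earlier rigorous result on the tagged particle in the present model for $\lambda\neq1$.

\section{Paths and subtrees of Galton--Watson trees}\label{sec:trees}

From now on, $\lambda\ne1$ and
\[
\beta:=\max(\lambda,1/\lambda)>1.
\]
Statements about $T$ are meant for almost every tree. Constants $C$ may change from line to line. They may depend on the tree and on parameters which have been fixed. Unless we say otherwise, they do not depend on $n$ or on the vertex under consideration. By martingale convergence, $|V_n|\le C\m^n$.

Since we do not know which ray the tagged particle follows, we need properties of all paths. The first lemma is a first moment bound in the spirit of those used in \cite{DGPZ}. An \textbf{exhaustion} is a sequence $\cA_1\subseteq\cA_2\subseteq\dots$ of measurable sets of rooted trees with $\GW(\cA_M)\to1$. Consider a geodesic $o=x_0,\dots,x_n$. For $0<i<n$, we call $x_i$ \textbf{$M$-bad} if $Z_{x_i}>M$ or if $x_i$ has a child $w\ne x_{i+1}$ with $T_w\notin\cA_M$. We call $x_i$ \textbf{branching} if $Z_{x_i}\ge2$.

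\begin{lemma}\label{lem:paths}
There is $c_0>0$, and for every exhaustion and every $\varepsilon>0$ there is an $M$, such that almost surely the following holds for all large $n$. Every geodesic from $o$ to $V_n$ has at least $c_0n$ branching vertices and at most $\varepsilon n$ vertices which are $M$-bad.
\end{lemma}

\begin{proof}
The expected number of geodesics with prescribed properties at prescribed positions is a product. The root contributes $\m+1$, an unconstrained position contributes $\m$, and a non-branching position contributes $p_1<1$. An $M$-bad position contributes
\[
\gamma_M=\E\big[Z\big(1-\one_{\{Z\le M\}}\GW(\cA_M)^{Z-1}\big)\big],
\]
which tends to $0$ as $M\to\infty$. So the expected numbers of geodesics violating the two claims are at most
\[
(\m+1)\sum_{k\le c_0n}\binom nk\m^kp_1^{\,n-1-k}\qquad\text{and}\qquad(\m+1)(2\m)^n\gamma_M^{\varepsilon n}.
\]
Both are summable in $n$ for small $c_0$ and large $M$.
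\end{proof}

The second lemma follows from the usual recursion for $N$-ary subtrees, see \cite{PD}. Given integers $\ell,N,M_0$, a \textbf{skeleton} of a rooted tree is a subtree $S$ without leaves which contains the root and has two properties. Every vertex of $S$ has at most $M_0$ children in the full tree. For all $i\ge0$, every vertex of $S$ at depth $i\ell$ has exactly $N$ descendants in $S$ at depth $(i+1)\ell$.

\begin{lemma}\label{lem:skeleton}
Let $\beta<\m$. There are $\ell$, $M_0$ and $N>\max(\beta^\ell,2)$ such that a Galton--Watson tree has a skeleton with probability at least $1/2$.
\end{lemma}

\begin{proof}
The $\ell$-th root of the size of generation $\ell$ tends to $\m$ almost surely. So we can choose the parameters such that with probability at least $9/10$, generation $\ell$ has at least $4N$ members and no earlier vertex has more than $M_0$ children. Let $\pi_i$ be the probability that a skeleton exists up to depth $i\ell$. If $\pi_i\ge1/2$, then Chebyshev's inequality for a binomial variable with parameters $4N$ and $1/2$ gives $\pi_{i+1}\ge\frac9{10}(1-\frac1N)\ge\frac12$. We conclude by induction and K\"onig's lemma.
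\end{proof}

For $\beta<\m$, we fix these parameters and call $u\neq o$ \textbf{regular} if $T_u$ has a skeleton $S_u$. Almost surely every vertex has a regular descendant. If $Z\ge2$, a union bound shows that for all large $n$,
\begin{equation}\label{eq:near}
\text{every $x\in B_{2n}$ has a regular descendant within distance $\lceil2\log_2n\rceil$.}
\end{equation}
The \textbf{uniform ray} from $u$ runs in $S_u$ and chooses one of the $N$ continuations uniformly every $\ell$ levels. For a random path, we write $\theta(e)$ for the probability that it uses the edge $e$. Since $N>\beta^\ell$, the uniform ray satisfies
\begin{equation}\label{eq:energy}
\sum_e\theta(e)^2\beta^{|e|}\le C\beta^{|u|}.
\end{equation}

\section{Stationarity for the tagged process}\label{sec:stat}

We treat both directions of the bias together. A \textbf{defect} is a particle if $\lambda>1$ and a vacant site if $\lambda<1$. We identify a configuration $\eta$ with its set of defects $\zeta$, and $\zeta$ with its indicator function. The defects form an exclusion process with rates $q(x,y)=p(x,y)$ if $\lambda>1$ and $q(x,y)=p(y,x)$ if $\lambda<1$. All rates are at most $\beta$. For $\lambda>1$, the tagged particle is one of the defects. For $\lambda<1$, it moves by changing places with a defect.

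Under $\nu$, the site $x$ carries a defect with probability $b(x)/(1+b(x))$, where
\[
b(x)=(\alpha s(x))^{\pm1}\beta^{-|x|},
\]
with the plus sign for $\lambda>1$. For an edge $e=\{x,y\}$, set
\[
c(e):=b(x)q(x,y)=b(y)q(y,x),\qquad j(e):=\frac{c(e)}{(1+b(x))(1+b(y))}.
\]
Thus $j(e)$ is the equilibrium rate of jumps across $e$ in a given direction. We have $c(e)=\alpha\beta^{1-|e|}$ for $\lambda>1$ and $c(e)=\beta^{-|e|}/(\alpha s(x)s(y))$ for $\lambda<1$. In both cases,
\begin{equation}\label{eq:cond}
\frac{\beta^{-|e|}}{C\,s(x)s(y)}\le j(e)\le c(e)\le C\beta^{-|e|}.
\end{equation}

The \textbf{tagged process} $\omega_t=(X_t,\eta_t)$ is a Markov process on $\Omega=\{(x,\eta):\eta(x)=1\}$. We equip $\Omega$ with the $\sigma$-finite measure
\[
\Q:=\sum_{x\in V}\delta_x\otimes\eta(x)\nu(\mathrm d\eta).
\]
A function $f$ on $\Omega$ is \textbf{local} if $f_x:=f(x,\cdot)$ vanishes for all but finitely many $x$ and depends on finitely many sites. We use the following differences.
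\begin{itemize}
\item For $y\ne x$, let $\partial_yf_x$ be the value of $f_x$ with a defect at $y$ minus its value without one.
\item For $e=\{u,v\}$ not containing $x$, let $\nabla_ef_x$ be the value of $f_x$ with a defect at $u$ and none at $v$, minus its value with these two sites exchanged.
\item For $e=\{x,y\}$, let $\nabla_ef_x=f(x,\eta)-f(y,\eta^{x,y})$. Here $\eta(y)=0$, and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged.
\end{itemize}
These are functions of the remaining sites, and $\|\cdot\|$ denotes their norm in $L^2(\nu)$. Set
\[
D_x(f):=\rho_x\sum_{e\not\ni x}j(e)\|\nabla_ef_x\|^2+\frac12\sum_{e\ni x}j(e)\|\nabla_ef_x\|^2,\qquad D(f):=\sum_{x\in V}D_x(f).
\]

\begin{proposition}\label{pro:rev}
The measure $\Q$ is reversible and invariant for the tagged process. The associated Dirichlet form on $L^2(\Q)$ is the closure of $D$ on the local functions.
\end{proposition}

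The proof is given in the appendix. Let $P_\Q$ be the stationary $\sigma$-finite measure on paths indexed by $\mathbb R$. For positive times, we have $P=\rho_o^{-1}P_\Q(\,\cdot\,;X_0=o)$. Let
\[
L:=\sup\{t:X_t=o\}.
\]
The next lemma shows that a transient tagged particle avoids sets of small measure over its entire lifetime.

\begin{lemma}\label{lem:last}
Let $k>0$.
\begin{itemize}
\item[(i)] For measurable $A\subseteq\Omega$, we have $E\big[\one_{\{L<k\}}\int_0^\infty\one_A(\omega_t)\dif t\big]\le k\,\Q(A)/\rho_o$.
\item[(ii)] Let $x\in V$ and let $\cE$ be a measurable set of configurations. Let $\mathcal N$ be the point process of times at which the tagged particle jumps to $x$ and the new configuration lies in $\cE$. Then $E[\mathcal N([0,k])]$ and $E[\one_{\{L<k\}}\mathcal N([0,\infty))]$ are both at most $k\beta\deg(x)\nu(\cE)/\rho_o$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), put $\mathcal N(\mathrm dt)=\one_A(\omega_t)\dif t$. In both cases $\mathcal N$ is stationary under $P_\Q$. Its intensity is $\Q(A)$ in (i). In (ii), reversibility shows that the intensity equals that of jumps of the tagged particle out of $\{x\}\times\cE$, which is at most $\beta\deg(x)\nu(\cE)$. Finally, cutting time into intervals of length $k$ and shifting each of them to $[0,k)$ gives
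\[
E_\Q\big[\one_{\{0\le L<k\}}\mathcal N(\mathbb R)\big]=\sum_{i\in\mathbb Z}E_\Q\big[\one_{\{ik\le L<(i+1)k\}}\mathcal N([0,k))\big]\le E_\Q[\mathcal N([0,k))].\qedhere
\]
\end{proof}

\section{Transience of the tagged particle}\label{sec:trans}

Let $\tau_n$ be the first time at which the tagged particle reaches $V_n$. Let $\Theta_n\ge\tau_n$ be the total time it spends in $B_n$. The following proposition contains Theorem \ref{thm:trans}.

\begin{proposition}\label{pro:trans}
If $\beta\ge\m$, the tagged particle is recurrent. If $\beta<\m$, it is transient and $\Theta_n\le\m^{n+o(n)}$ almost surely. Under the assumptions of Theorem \ref{thm:log}(iii), we have $\Theta_n\le\beta^{n+o(n)}$ almost surely.
\end{proposition}

Transience will follow from an inequality of Hardy type. For a function $f$ on $\Omega$, write $\bar f(x):=\|f_x\|$, so that $\int f^2\dif\Q=\sum_x\rho_x\bar f(x)^2$.

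\begin{lemma}\label{lem:hardy}
Let $\beta<\m$. The following bounds hold uniformly over all $f$ in the domain of the Dirichlet form with $0\le f\le1$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is a $C$ such that $\bar f(o)^2\le CD(f)+\delta$.
\item[(ii)] Under the assumptions of Theorem \ref{thm:log}(iii), we have for all large $n$
\[
\sum_{x\in V_n}\bar f(x)^2\le\beta^{n+o(n)}D(f)+1.
\]
\end{itemize}
\end{lemma}

To move the tagged particle across an edge, we fetch a vacancy from infinity on one side and send it to infinity on the other side. This combines path arguments for exclusion processes, as in \cite{Qu}, with the method of random paths, see \cite[Chapter 2]{LP}.

For neighbours $x$ and $y$, a \textbf{route} from $y$ avoiding $x$ is a random infinite self-avoiding path $y=v_0,v_1,\dots$ which does not contain $x$. It has \textbf{parameters} $(R,\Gamma,\Lambda)$ if the following holds.
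\begin{itemize}
\item Both $1/j(\{x,y\})$ and $\sum_e\theta(e)^2/j(e)$ are at most $R$.
\item The values of $b$ at consecutive vertices of $x,v_0,v_1,\dots$ differ at most by a factor $\Gamma\ge1$.
\item We have $\sum_ib(v_i)\le\Lambda$.
\end{itemize}

\begin{lemma}\label{lem:step}
Suppose there are routes from $y$ avoiding $x$ and from $x$ avoiding $y$, both with parameters $(R,\Gamma,\Lambda)$. Then for every integer $K\ge1$ and every local $f$ with $0\le f\le1$,
\[
|\bar f(x)-\bar f(y)|\le4\Big((1+\Lambda)\Gamma^{K+1}R\,\big(D_x(f)+D_y(f)\big)\Big)^{1/2}+2\Big(\frac{\Lambda^K}{K!}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a realization $(v_i)$ of the first route and set $e_k=\{v_{k-1},v_k\}$. Let $\zeta$ have law $\nu$ on $V\setminus\{x,y\}$. Define $\zeta^k$ on $V\setminus\{x,v_k\}$ by moving the content of $v_i$ to $v_{i-1}$ for $1\le i\le k$. Put $\Delta_k=(\partial_{v_k}f_x)(\zeta^k)$. Then $\Delta_0=\partial_yf_x(\zeta)$, and $\Delta_k=0$ for large $k$ since $f$ is local.

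The configurations $\zeta^{k-1}$ and $\zeta^k$ have the same restriction $\tilde\zeta^k$ to $V\setminus\{x,v_{k-1},v_k\}$. Let $g(\cdot,\cdot)$ be $f_x$ as a function of the numbers of defects at $v_{k-1}$ and $v_k$, given $\tilde\zeta^k$. For either value of $z=\zeta(v_k)$,
\[
\Delta_{k-1}-\Delta_k=g(1,z)-g(0,z)-g(z,1)+g(z,0)=g(1,0)-g(0,1)=(\nabla_{e_k}f_x)(\tilde\zeta^k).
\]
The law of $\tilde\zeta^k$ has density
\[
\frac{1+b(v_0)}{1+b(v_{k-1})}\prod_{1\le i<k:\ \tilde\zeta^k(v_{i-1})=1}\frac{b(v_i)}{b(v_{i-1})}
\]
with respect to $\nu$. This is at most $(1+\Lambda)\Gamma^K$ if the path carries fewer than $K$ defects. The path carries $K$ or more defects with probability at most $\Lambda^K/K!$, and in that case we use $|\Delta_0|\le1$. Hence
\[
\|\partial_yf_x\|\le\big((1+\Lambda)\Gamma^K\big)^{1/2}\sum_{k\ge1}\|\nabla_{e_k}f_x\|+(\Lambda^K/K!)^{1/2}.
\]
We average over the route and apply the Cauchy--Schwarz inequality. Since $\rho_y/\rho_x\le\Gamma$, we get
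\[
\sqrt{\rho_y}\,\|\partial_yf_x\|\le\big((1+\Lambda)\Gamma^{K+1}RD_x(f)\big)^{1/2}+(\Lambda^K/K!)^{1/2}.
\]
The same bound holds with $x$ and $y$ exchanged. Now compare $f_x$ with the function obtained from it by setting $\eta(y)=0$, and likewise for $f_y$. This gives
\[
|\bar f(x)-\bar f(y)|\le\sqrt{\rho_y}\,\|\partial_yf_x\|+\|\nabla_{\{x,y\}}f_x\|+\sqrt{\rho_x}\,\|\partial_xf_y\|.
\]
The middle term is at most $(2RD_x(f))^{1/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
By Proposition \ref{pro:rev} and truncation, we may assume that $f$ is local. Fix $x\in V$ and a nearest regular descendant $u$ of $x$. Let $\theta$ refer to the random path which goes from $x$ to $u$ and continues as the uniform ray. Consider an edge $e=\{v,w\}$ with $\theta(e)>0$, where $w$ is a child of $v$. We choose two routes for $e$ as follows.

Suppose first that $|e|>|u|+\ell$. The route from $w$ descends in $S_u$ to a depth divisible by $\ell$ and then continues uniformly. For the route from $v$, let $v'$ be the last vertex on the geodesic from $u$ to $v$ whose depth in $S_u$ is divisible by $\ell$. There is another vertex of $S_u$ at the same depth within distance $2\ell$ of $v'$. The route goes there and continues uniformly. By \eqref{eq:energy} and \eqref{eq:cond}, both routes have parameters
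\[
(R_e,\Gamma_e,\Lambda_e)=(C\beta^{|e|},C,C\beta^{-|e|}).
\]

We call the finitely many remaining edges \textbf{early}. For these, the route from $w$ goes to a nearest regular descendant of $w$. The route from $v$ goes to a nearest regular vertex whose subtree is disjoint from $T_w$; one exists since $Z_o\ge2$. Both continue as uniform rays, so they have finite parameters $(R_e,\Gamma_e,\Lambda_e)$.

Since $\bar f$ has finite support, $\bar f(x)\le\sum_{e=\{v,w\}}\theta(e)|\bar f(v)-\bar f(w)|$. Each vertex lies in at most $M_0+1$ edges with $\theta(e)>0$. So Lemma \ref{lem:step} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hardy}
\bar f(x)^2\le C\Big(\sum_e\theta(e)^2(1+\Lambda_e)\Gamma_e^{K+1}R_e\Big)\sum_{v\in T_x}D_v(f)+\frac{8}{K!}\Big(\sum_e\theta(e)\Lambda_e^{K/2}\Big)^2.
\end{equation}
The first bracket is finite for every $K$ by \eqref{eq:energy}, and the last term tends to $0$ as $K\to\infty$. This proves (i).

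In the setting of (ii), we have $s\le e^{o(n)}$ on $B_{2n}$. In the constant speed model, this follows from the moment assumption and the Borel--Cantelli lemma. Let $x\in V_n$. By \eqref{eq:near}, there are $O(\log n)$ early edges, and their routes enter a skeleton within distance $O(\log n)$ of $x$. So these routes have parameters $(\beta^{n+o(n)},e^{o(n)},\beta^{-n+o(n)})$, uniformly in $x$. For fixed $K$, inequality \eqref{eq:hardy} becomes
\[
\bar f(x)^2\le\beta^{n+o(n)}\sum_{v\in T_x}D_v(f)+\beta^{-Kn+o(n)}.
\]
Choose $K$ with $\beta^K>\m$ and sum over $x\in V_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:trans}]
Let $(P_t)$ be the semigroup of the tagged process. Suppose that $\beta\ge\m$. By \eqref{eq:cond},
\begin{equation}\label{eq:flux}
\sum_{|e|\le n}j(e)\le Cn.
\end{equation}
The local functions $f_n(x,\eta)=(1-|x|/n)_+$ tend to $1$ and satisfy $D(f_n)\le C/n$. By \cite[Theorem 1.6.3]{FOT}, the existence of such a sequence implies that $\int_0^\infty P_tg\dif t\in\{0,\infty\}$ almost everywhere, for every non-negative $g\in L^1(\Q)$. Take $g(x,\eta)=\one_{\{x=o\}}P_{(x,\eta)}(L<k)$. The integral is at most $k$, since only times in $(L-k,L]$ contribute. Hence $g=0$ almost everywhere for every $k$, which is recurrence.

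Now let $\beta<\m$. For $\kappa\ge0$, set
\[
G_\kappa(\omega)=\int_0^\infty e^{-\kappa t}P_\omega(X_t=o)\dif t,\qquad G=G_0.
\]
For $\kappa,h>0$, the resolvent equation gives $D(G_\kappa\wedge h)\le D(G_\kappa,G_\kappa\wedge h)\le h$. So $f=(G_\kappa\wedge h)/h$ satisfies $D(f)\le1/h$. We apply Lemma \ref{lem:hardy}(i) and let $\kappa\to0$. This shows that $G(o,\cdot)>h$ has Palm probability at most $C/h+\delta$. Letting $h\to\infty$ and then $\delta\to0$, we see that the total time at $o$ is $P$-almost surely finite.

The tagged particle leaves any given vertex at a bounded rate, so a finite total time implies finitely many visits. Thus $L<\infty$. Lemma \ref{lem:last}(i) gives $E[\Theta_n;L<k]\le Ck\m^n$. Transience follows, and the Borel--Cantelli lemma gives $\Theta_n\le\m^{n+o(n)}$.

For the last claim, let $A=\{(x,\eta)\in\Omega:|x|=n\}$. Lemma \ref{lem:hardy}(ii), applied to the same $f$, gives for all $h>0$
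\[
\Q(A\cap\{G>h\})\le\min\big(|V_n|,\ \beta^{n+o(n)}/h+1\big).
\]
By reversibility, the expected occupation measure under $P$ is $\rho_o^{-1}G\dif\Q$. So the expected time in $A\cap\{G\le1\}$ is at most
\[
\rho_o^{-1}\int_0^1\Q(A\cap\{G>h\})\dif h\le\beta^{n+o(n)}(1+\log|V_n|)=\beta^{n+o(n)}.
\]
By Lemma \ref{lem:last}(i), the expected time in $A\cap\{G>1\}$ on the event $\{L<k\}$ is at most $k\beta^{n+o(n)}$. We apply the Borel--Cantelli lemma and sum over the levels.
\end{proof}

\section{Escape of a defect}\label{sec:escape}

We follow individual defects along their jumps. A defect has a \textbf{meeting} when a clock rings on an edge which joins it to another defect or to the tagged particle. It is \textbf{free} after a given time if it has no later meeting. Throughout this section, $\beta<\m$.

\begin{proposition}\label{pro:escape}
For every integer $K\ge1$ there is an exhaustion $(\cA_M)$ such that for every $M$ there are $\chi>0$ and $C<\infty$ with the following property. Let $u\ne o$ have at most $M$ children, one of which, $w$, satisfies $T_w\in\cA_M$. Then there is a set of configurations $\cE_w$ with
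\[
\nu(\cE_w)\le C\beta^{-K|w|}
\]
such that from every state $(x,\eta)$ with $x\notin T_w$, $\eta\notin\cE_w$ and a defect at $u$, this defect is free after time $0$ with probability at least $\chi$.
\end{proposition}

Until its first meeting, a defect is a random walk independent of the others. We spread its law so thinly that no $K$ other defects are likely to catch it, whatever they do. The contribution of all further defects is then controlled by a $K$-th moment.

We first need a bound for a single walk $(Y_t)$ with rates $q$, which is proved in the appendix. Let $Z^*(x)$ be the total number of children and grandchildren of $x$.

\begin{lemma}\label{lem:walk}
For every starting point, almost surely $\sup_{t\ge0}\,(t+Z^*(Y_t))/(1+|Y_t|)^9<\infty$.
\end{lemma}

Let $v\ne o$, and start the walk at the first child $y$ of $v$. For $A\in\mathbb N$, let $H_t$ be the event that
\[
Y_{t'}\in T_y\quad\text{and}\quad t'+Z^*(Y_{t'})\le A(1+|Y_{t'}|-|y|)^9\qquad\text{for all }t'\le t.
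\]
Set $h^v_t(z):=2\beta P_y(H_t,\,Y_t\sim z)$, where $\sim$ denotes adjacency. This function of $z$ is supported on $T_v$. We call $v$ \textbf{$\delta$-open} if for some $A$, which we then fix, and for all $t\ge0$,
\begin{equation}\label{eq:open}
P_y(H_t)\ge\delta,\qquad\max_zh_t^v(z)\le\frac1{\delta(1+t)^2},\qquad\sum_zh_t^v(z)b(z)\le\frac{\beta^{-|v|}}{\delta(1+t)^2}.
\end{equation}
This is a property of the rooted tree $T_v$ alone.

\begin{lemma}\label{lem:open}
Almost surely, every $v\ne o$ is $\delta$-open for some $\delta>0$.
\end{lemma}

\begin{proof}
Here constants may depend on $v$. Since $y$ has a regular descendant, \eqref{eq:energy} and \eqref{eq:cond} show that $T_y$ with conductances $c$ is transient. So the walk stays in $T_y$ forever with positive probability. By Lemma \ref{lem:walk}, we have $\inf_tP_y(H_t)>0$ for some $A$.

Let $x$ be a possible value of $Y_t$ on $H_t$, and put $d=|x|-|y|$. Then $A(1+d)^9\ge t$. Moreover, $Z^*\le A(1+d)^9$ at $x$ and at all its ancestors in $T_y$. By reversibility,
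\[
P_y(Y_t=x)\le\frac{b(x)}{b(y)}\le C(1+d)^9\beta^{-d},\qquad\text{and also}\qquad\sum_{z\sim x}b(z)\le C(1+d)^9\beta^{-d}.
\]
A vertex $z$ has at most $C(1+|z|)^9$ neighbours which are possible values of $Y_t$ on $H_t$. So the maximum and the sum in \eqref{eq:open} are bounded and decay faster than any power of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:escape}]
Fix $\delta>0$ such that a vertex is $\delta$-open with positive probability, and set $I=\lceil4(K+1)/\delta^2\rceil$. We declare $T_w\in\cA_M$ if some generation of $T_w$ contains distinct $\delta$-open vertices $v_1,\dots,v_{K+I}$ with the following property. If $y_i$ is the first child of $v_i$ and $F$ is the union of the geodesics from $w$ to the $y_i$, then $\sum_{z\in F}\deg(z)\le M$. Since generation sizes tend to infinity, $(\cA_M)$ is an exhaustion. Now fix $u$ and $w$ as in the statement.

\emph{Step 1: a moment bound.} Put
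\[
h_t:=\frac1I\sum_{i=K+1}^{K+I}h_t^{v_i},\qquad\mu_t:=\frac1{\delta I(1+t)^2}.
\]
The summands have disjoint supports, so $h_t\le\mu_t$. For every configuration $\zeta$,
\[
\Big(\sum_zh_t(z)\zeta(z)-K\mu_t\Big)_+^K\le\sum_{z_1,\dots,z_K\text{ distinct}}\ \prod_{i=1}^Kh_t(z_i)\zeta(z_i).
\]
Indeed, when we sum over $z_K,\dots,z_1$ in turn, the excluded sites contribute at most $K\mu_t$ to each sum. The $\nu$-expectation of the right-hand side is at most $(\sum_zh_t(z)b(z))^K$. Define
\[
\Psi(\zeta):=\int_0^\infty E_\zeta\Big[\Big(\sum_zh_t(z)\zeta_t(z)-K\mu_t\Big)_+\Big]\dif t.
\]
By stationarity of $\nu$, the inequalities of Jensen and Minkowski, and \eqref{eq:open}, we have $\|\Psi\|_{L^K(\nu)}\le\beta^{-|w|}/\delta$. Therefore
\begin{equation}\label{eq:Psi}
\nu(\Psi>\delta/4)\le C\beta^{-K|w|}.
\end{equation}

\emph{Step 2: a good starting point.} Let $\zeta'$ be a configuration with $\Psi(\zeta')\le\delta/4$ and without defects at $y_{K+1},\dots,y_{K+I}$. If $\lambda<1$, let the tagged particle be at any particle of $\zeta'$ outside $F$. We claim that for some $i>K$, an additional defect placed at $y_i$ is free with probability at least $\delta/2$.

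Let $(\zeta'_t)$ be the process without the additional defect. Let $O_t=\zeta'_t$ if $\lambda>1$. If $\lambda<1$, let $O_t$ consist of $\zeta'_t$ and the position of the tagged particle in this process. Let $(Y_t)$ be a walk from $y_i$ driven by an independent family of clocks. We construct the full process by using this second family for the jump attempts of the additional defect, and the clocks of $(\zeta_t')$ for all others. Up to the first meeting, the additional defect then follows $Y$ and the other defects follow $\zeta'$.

Rings on edges between $Y_t$ and $O_t$ occur at a rate of at most $2\beta|\{z\in O_t:z\sim Y_t\}|$. Since $Y$ and $O$ are independent, the probability that $\bigcap_tH_t$ holds and a meeting occurs is at most
\[
\int_0^\infty E\Big[\sum_{z\in O_t}h_t^{v_i}(z)\Big]\dif t.
\]
The average of this bound over $i>K$ is at most $\Psi(\zeta')+(K+1)\int_0^\infty\mu_t\dif t\le\delta/2$. Since $\bigcap_tH_t$ has probability at least $\delta$, the claim follows.

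\emph{Step 3: moving the defect there.} We use a local modification of the clocks, as in \cite{Sa,GS}. Suppose that $u\in\zeta$, that $k=|\zeta\cap F|\le K$, and that the tagged particle is outside $T_w$. Since $F$ is connected, a bounded number of jumps to defect-free sites of $F$ brings the defects in $F$ to $y_1,\dots,y_k$. These are leaves of $F$, so afterwards the defect at $u$ can walk to any $y_i$ with $i>K$.

Let $W_i$ be the event that during $[0,1]$, the clocks on the edges touching $F\cup\{u\}$ ring exactly according to this sequence of jumps. Its probability is at least some $\chi_0>0$ which does not depend on $u$, $w$, $i$ or $\zeta$. On $W_i$, the defect from $u$ has no meeting during $[0,1]$.

On $W_i$, the other defects form at time $1$ a configuration $\zeta'$ which does not depend on $i$. On $F\cup\{u\}$, it equals $\{y_1,\dots,y_k\}$. Elsewhere, it is given by the process in which the edges touching $F\cup\{u\}$ are removed. This outer process is independent of the events $W_i$ and preserves $\nu$. The values of $b$ on $F$ are comparable, and $b(u)\le C$. Hence the image under $\zeta\mapsto\zeta'$ of $\nu$, restricted to $\{u\in\zeta,\,|\zeta\cap F|\le K\}$, is at most $C\nu$. Define
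\[
\cE_w:=\{|\zeta\cap F|>K\}\cup\big\{u\in\zeta,\ |\zeta\cap F|\le K,\ P_\zeta(\Psi(\zeta')>\delta/4)>1/2\big\}.
\]
The first set has measure at most $(\sum_{z\in F}b(z))^K\le C\beta^{-K|w|}$. The second has measure at most $C\beta^{-K|w|}$ by \eqref{eq:Psi} and Markov's inequality. For $\zeta\notin\cE_w$, Step 2 and the Markov property at time $1$ give the statement with $\chi=\chi_0\delta/4$.
\end{proof}

\section{Speed of the tagged particle}\label{sec:speed}

\subsection{Bias towards the root}

\begin{proof}[Proof of Theorem \ref{thm:speed} for $1<\lambda<\m$]
Choose $K$ with $\beta^K>\m$, and take the exhaustion from Proposition \ref{pro:escape}. Let $W$ be the set of vertices $u\neq o$ with $Z_u\le M$ which have a child $w(u)$ with $T_{w(u)}\in\cA_M$. By Lemma \ref{lem:paths} with $\varepsilon<c_0$, we can fix $M$ such that every ray contains infinitely many vertices of $W$.

The tagged particle is transient by Proposition \ref{pro:trans}. So it visits all vertices of some ray, and it jumps to $W$ infinitely often. We have
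\[
\sum_{u\in W}\deg(u)\,\nu(\cE_{w(u)})\le C\sum_n\m^n\beta^{-Kn}<\infty.
\]
By Lemma \ref{lem:last}(ii) and $L<\infty$, only finitely many jumps to a vertex $u\in W$ produce a configuration in $\cE_{w(u)}$. Consider the event that the tagged particle is free after some finite time. By Proposition \ref{pro:escape} and the strong Markov property, its conditional probability given the past is at least $\chi$ at infinitely many jump times. By L\'evy's zero-one law, it occurs almost surely. In particular, only finitely many jumps are suppressed.

If the tagged particle is free after the integer time $k$, it follows from then on the path which starts at $X_k$ and obeys every clock. This path is a single biased random walk. In the constant speed model, its speed is $v_\lambda$.

In the variable speed model, let $(y_i)$ be the jump chain of this walk. Its expected change of level at $y\ne o$ is $1-2\lambda/(\lambda+Z_y)$. The law of large numbers for martingales gives
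\[
\frac1n\sum_{i<n}\frac1{\lambda+Z_{y_i}}\longrightarrow\frac{1-v_\lambda}{2\lambda}.
\]
Given the jump chain, the holding times are independent with bounded variances. Away from the root, their means are $1/(\lambda+Z_{y_i})$. So the $n$-th jump occurs at time $(1-v_\lambda)n/(2\lambda)+o(n)$, and the speed is $2\lambda v_\lambda/(1-v_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed} for $\lambda\ge\m$]
We use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}. Count the edges between $o$ and $x$ whose endpoints both have at most $M$ children, and let $f(x)$ be the minimum of this number and $n$. By Lemma \ref{lem:paths}, we can fix $M$ such that for all large $n$, we have $f(x)=n$ whenever $|x|\ge2n$.

Let $J_t$ be the number of jumps of $f(X)$ in $[0,t]$, where $t\ge1$. These jumps have size one and occur at a rate of at most $\beta(M+1)$ from every state. By \eqref{eq:flux} and the Markov property,
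\[
E_\Q[J_t^2]\le(1+2\beta(M+1)t)\,E_\Q[J_t]\le Cnt^2.
\]
Let $\mathcal M$ be the martingale part of $f(X)$, and let $\hat{\mathcal M}$ be the corresponding martingale for the process reversed at time $t$. They have the same distribution under $P_\Q$. Moreover, at all continuity points $t'\le t$,
\[
f(X_{t'})-f(X_0)=\tfrac12\big(\mathcal M_{t'}+\hat{\mathcal M}_{t-t'}-\hat{\mathcal M}_t\big).
\]
We apply the Burkholder--Davis--Gundy inequality for each initial state and integrate against $\Q$. This gives
\[
P(\tau_{2n}\le t)\le Cn^{-4}E_\Q\Big[\sup_{t'\le t}\mathcal M_{t'}^4\Big]\le Cn^{-4}E_\Q[J_t^2]\le Ct^2n^{-3}.
\]
Take $t=n^{5/4}$ and let $n$ run through the powers of $2$. The Borel--Cantelli lemma shows that $X_t^*=O(t^{4/5})$ almost surely.
\end{proof}

\subsection{Bias away from the root}

In this section, $\lambda<1$ and the defects are the vacant sites. It remains to bound the hitting times from below.

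\begin{proposition}\label{pro:slow}
Let $\lambda<1$. Almost surely, $\liminf_n\frac1n\log\tau_n$ is positive. If $\beta<\m$, it is at least $\log\beta$.
\end{proposition}

During a time much shorter than $\beta^n$, only boundedly many different defects visit a given region at level $n$. We show that they are likely to escape before they have carried the tagged particle through this region.

We count visitors as second class particles. Let $F\subseteq V$ be finite. Let $(\zeta^F_t)$ start from $\zeta_0\setminus F$ and use the same clocks as $(\zeta_t)$, except that a defect which attempts to jump into $F$ is deleted. Then $\zeta_t^F\subseteq\zeta_t$. We call the defects in $\zeta_t\setminus\zeta^F_t$ \textbf{marked}. Their number is
\[
U_t=|\zeta_0\cap F|+U'_t,
\]
where $U'_t$ is the number of deletions up to time $t$. The construction has three immediate consequences.
\begin{itemize}
\item[(a)] Every defect in $F$ is marked.
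\item[(b)] A marked defect which is free stays marked.
\item[(c)] While the tagged particle rests at $x$, the number of marked defects in a component of $T\setminus\{x\}$ does not decrease.
\end{itemize}

\begin{lemma}\label{lem:visitors}
Let $\partial F$ be the set of edges with exactly one endpoint in $F$. For all $K\ge1$,
\[
P_\nu(U_t\ge K)\le\frac1{K!}\Big(\sum_{x\in F}b(x)+t\sum_{e\in\partial F}c(e)\Big)^K.
\]
\end{lemma}

\begin{proof}
Let $g_k(t,\zeta)=E_\zeta\big[\binom{U'_t}k\big]$. The dynamics with deletions preserves inclusion of configurations, so $g_k$ is increasing in $\zeta$. We decompose a set of $k$ deletions according to its first element and use $\zeta^F\subseteq\zeta$. This gives
\[
g_k(t,\zeta)\le\int_0^t\sum_{z\notin F,\,x\in F}q(z,x)\,E_\zeta\big[\zeta_{t'}(z)\,g_{k-1}(t-t',\zeta_{t'}\setminus\{z\})\big]\dif t'.
\]
Since $\nu$ is an invariant product measure and $g_{k-1}$ is increasing,
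\[
\int g_k(t,\cdot)\dif\nu\le\sum_{e\in\partial F}c(e)\int_0^t\int g_{k-1}(t-t',\cdot)\dif\nu\dif t'.
\]
By induction, $E_\nu\big[\binom{U'_t}k\big]\le(t\sum_{e\in\partial F}c(e))^k/k!$. Also $E_\nu\big[\binom{|\zeta_0\cap F|}k\big]\le(\sum_{x\in F}b(x))^k/k!$. The two variables are independent. So Vandermonde's identity bounds $E_\nu\big[\binom{U_t}K\big]$ by the claimed expression.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:slow} for $\beta\ge\m$]
Let $x\ne o$ and $F=\{x\}$. Before the tagged particle first visits a child of $x$, it jumps from $x^-$ to $x$ and leaves a marked defect at $x^-$. Its next jump, to the child, leaves a marked defect at $x$. By (c), we have $U\ge2$ at that time.

By Lemma \ref{lem:paths}, there is an $M$ such that for large $n$, every geodesic from $o$ to $V_{2n}$ contains a vertex $x$ with $n\le|x|<2n$ and $Z_x\le M$. Lemma \ref{lem:visitors} gives for $t\ge1$
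\[
P(\tau_{2n}\le t)\le C\sum_{k\ge n}\m^k(t\beta^{-k})^2\le Ct^2\beta^{-n}.
\]
For $t=\beta^{n/3}$, this is summable in $n$.
\end{proof}

Now let $\beta<\m$. We fix $\varepsilon\in(0,1)$, put $t_n=\beta^{(1-\varepsilon)n}$, and choose parameters in the following order.
\begin{itemize}
\item Choose $K$ with $\beta^{\varepsilon K}>\beta\m$, and take the exhaustion $(\cA_M)$ from Proposition \ref{pro:escape}.
\item By Lemma \ref{lem:paths}, choose $M$ such that for large $n$, every geodesic from $o$ to $V_{2n}$ has at most $\varepsilon n/(100K)$ vertices which are $M$-bad.
\item With $\chi$ from Proposition \ref{pro:escape}, set $r=\lceil4K/\chi\rceil$.
\end{itemize}
An oriented edge $(u,v)$ is a \textbf{gate} if $u\neq o$, $Z_u\le M$, and $u$ has a child $w\ne v$ with $T_w\in\cA_M$. We fix one such $w$ for each gate. A directed geodesic is \textbf{hard} if it contains $r$ gates or $K$ consecutive interior vertices of degree two. Let $F(x)$ be the set of all $y$ such that the geodesic from $x$ to $y$ is not hard.

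\begin{lemma}\label{lem:tame}
There are $M_1<\infty$ and $c_1>0$ with the following property. Call $x$ \textbf{tame} if $\sum_{y\in F(x)}\deg(y)\le M_1$. Then for all large $n$, every geodesic from $o$ to $V_{2n}$ contains at least $c_1n$ tame vertices with levels in $[n,(1+\varepsilon)n]$.
\end{lemma}

\begin{proof}
On a geodesic from the root, consider a branching vertex which is not $M$-bad. Both edges of the geodesic at this vertex, oriented away from it, are gates. On a ray without $K$ consecutive vertices of degree two, the branching vertices have lower density at least $1/K$. By the choice of $M$, every descending ray therefore has a hard initial segment. By K\"onig's lemma, $F(w)\cap T_w$ is finite for all $w\ne o$. This set depends only on $T_w$. So the conditions
\[
\sum_{y\in F(w)\cap T_w}\deg(y)\le M',\qquad M'\in\mathbb N,
\]
define a second exhaustion. Put $l=2K(r+2)$. By Lemma \ref{lem:paths}, choose $M'$ such that for large $n$, every geodesic from $o$ to $V_{2n}$ has at most $\varepsilon n/(100l)$ vertices which are $M'$-bad for the second exhaustion.

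Between the levels $n$ and $(1+\varepsilon)n$, such a geodesic contains at least $\varepsilon n/(3l)$ disjoint blocks of $2l+1$ consecutive vertices. At most $\varepsilon n/(100l)$ of these blocks contain a vertex which is $M'$-bad for the second exhaustion. At most $\varepsilon n/(50l)$ of them contain more than $r+2$ vertices which are $M$-bad for the first one.

Let $x$ be the midpoint of one of the remaining blocks, and consider the geodesic from $x$ to either end of the block. If it does not have $K$ consecutive interior vertices of degree two, it has at least $2r+3$ branching interior vertices, and hence at least $r$ gates. So it is hard. Consequently, $F(x)$ is contained in the union of the block and the sets $F(w)\cap T_w$, where $w$ runs through the children of vertices of the block which are off the geodesic. The total degree of this union is at most $M_1:=(2l+1)(M'+1)^2$.
\end{proof}

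\begin{lemma}\label{lem:stuck}
For every $n$ and every tame $x$, there is a set of configurations $\cE_{x,n}$ with $\nu(\cE_{x,n})\le C(t_n\beta^{-|x|})^K$ and the following property. From every state $(x,\eta)$ with $\eta\notin\cE_{x,n}$, the tagged particle leaves $F(x)$ by time $t_n$ with probability at most $1/2$.
\end{lemma}

\begin{proof}
We mark defects with respect to $F=F(x)$. Let $\mathcal B$ be the union of two events. The first is $\{U_{t_n}>K\}$. The second is that by time $t_n$, for some gate $(u,v)$ with $u\in F$, a defect jumps from $v$ to $u$ and produces a configuration in the corresponding set $\cE_w$. Since $x$ is tame, Lemma \ref{lem:visitors}, Proposition \ref{pro:escape} and reversibility give
\[
P_\nu(\mathcal B)\le C(t_n\beta^{-|x|})^K+Ct_n\beta^{-K|x|}.
\]
So $\cE_{x,n}:=\{\eta:P_\eta(\mathcal B)>\chi/8\}$ satisfies the required bound. Now start from $(x,\eta)$ with $\eta\notin\cE_{x,n}$.

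A \textbf{trial} is a jump of the tagged particle by time $t_n$, along a gate $(u,v)$ with $u\in F$, which produces a configuration outside $\cE_w$. After a trial, there is a defect at $u$ and the tagged particle is outside $T_w$. The trial \textbf{succeeds} if this defect is free from then on. By Proposition \ref{pro:escape}, this has conditional probability at least $\chi$ given the past.

A free defect never changes places with the tagged particle again. So different successes belong to different defects. By (a) and (b), there are at most $U_{t_n}$ successes. Let $J$ be the minimum of $r$ and the number of trials. Counting successes among the first $r$ trials gives $\chi E[J]\le K+rP_\eta(\mathcal B)$. Hence
\[
P_{(x,\eta)}(J=r)\le\frac K{\chi r}+\frac18\le\frac38.
\]

It remains to show that leaving $F$ by time $t_n$ implies $J=r$ or $\mathcal B$. The geodesic from $x$ to the first vertex visited outside $F$ is hard, and all its other vertices are in $F$. If it contains $r$ gates, the tagged particle has jumped along each of them. Then $J=r$ or $\mathcal B$ holds.

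Otherwise, the geodesic contains consecutive vertices $z_0,\dots,z_{K+1}$, where $z_1,\dots,z_K$ have degree two. Consider the passage from the last visit to $z_0$ until the first visit to $z_{K+1}$. During this passage, count the marked defects in the component of $T\setminus\{X_t\}$ which contains $z_0$. By (a), the count is at least one after the first step. It increases by one with each forward step and decreases by one with each backward step. By (c), it does not decrease between steps. So it ends at $K+1$ or more, and $\mathcal B$ holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:slow} for $\beta<\m$]
Consider the jumps of the tagged particle by time $t_n$ to tame vertices $x$ with $|x|\ge n$. By Lemma \ref{lem:last}(ii), the probability that one of them produces a configuration in $\cE_{x,n}$ is at most
\[
Ct_n\sum_{k\ge n}\m^k(t_n\beta^{-k})^K\le C(\beta\m\beta^{-\varepsilon K})^n.
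\]
Let $\sigma_1$ be the first time at which the tagged particle jumps to a tame vertex of level at least $n$. Let $\sigma_{i+1}$ be the first such time at or after its exit from $F(X_{\sigma_i})$. During $[\sigma_i,\sigma_{i+1})$, it visits at most $M_1$ tame vertices of level at least $n$. By Lemma \ref{lem:tame}, the event $\tau_{\lceil(1+\varepsilon)n\rceil}\le t_n$ therefore implies $\sigma_{\lfloor c_1n/M_1\rfloor}\le t_n$. Lemma \ref{lem:stuck} and the strong Markov property give
\[
P(\tau_{\lceil(1+\varepsilon)n\rceil}\le t_n)\le C(\beta\m\beta^{-\varepsilon K})^n+2^{2-c_1n/M_1}.
\]
This is summable by the choice of $K$. Hence $\liminf_n\frac1n\log\tau_n\ge\frac{1-\varepsilon}{1+\varepsilon}\log\beta$ almost surely. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}, and of Theorem \ref{thm:speed} for $\lambda<1$]
We have $X^*_t\ge n$ if and only if $\tau_n\le t$. So Proposition \ref{pro:slow} gives part (i), and in particular the speed is zero. For $\lambda>1/\m$, Propositions \ref{pro:trans} and \ref{pro:slow} give
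\[
\beta^{n-o(n)}\le\tau_n\le\Theta_n\le\m^{n+o(n)},
\]
which proves (ii). Under the assumptions of (iii), the last bound improves to $\beta^{n+o(n)}$, which proves (iii).
\end{proof}

\section{Open problems}

If $p_1>0$, the ball $B_n$ contains unbranched paths of length proportional to $n$, and \eqref{eq:near} fails. We expect that the tagged particle avoids these paths, and also that $X^*_t-|X_t|=o(\log t)$.

\begin{conjecture}
For $1/\m<\lambda<1$ and every offspring distribution satisfying \eqref{eq:standing}, we have $|X_t|/\log t\to1/\log(1/\lambda)$ almost surely.
\end{conjecture}

For $\lambda<1/\m$, there are only finitely many vacant sites, and several of them have to cooperate to move the tagged particle over a long distance.

\begin{question}
Does $X^*_t/\log t$ converge for $\lambda\le1/\m$, and what is the limit?
\end{question}

Our proofs use reversibility throughout. Bernoulli product measures with a constant density in $(0,1)$ are not invariant for $\lambda\ne1$.

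\begin{question}
What is the speed of the tagged particle when the biased exclusion process starts from a constant density?
\end{question}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{pro:rev}]
Let $\mathcal C_n$ be the space of functions on $\Omega$ which vanish for $|x|>n$ and depend only on the sites in $B_n$. Consider the following finite chain. It uses the clocks on the edges in $B_{n+1}$. Before each ring on an edge of level $n+1$, the endpoint in $V_{n+1}$ is resampled from $\nu$. The chain is killed when the tagged particle enters $V_{n+1}$. By detailed balance, it is symmetric with respect to $\Q$, and its Dirichlet form is the restriction of $D$ to $\mathcal C_n$.

Up to a fixed time, the path of the tagged particle and the values at finitely many sites are almost surely determined within a finite set of vertices. Hence they agree with those of the $n$-th chain for all large $n$. By bounded convergence, the semigroups and resolvents of the chains converge to those of the tagged process when tested against local functions. So the tagged process is symmetric with respect to $\Q$. It is never killed, so $\Q$ is invariant.

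The form $D$ is closable, being a sum of non-negative forms which are continuous on $L^2(\Q)$. For $g\in\mathcal C_n$, the $\kappa$-resolvent of the $n$-th chain applied to $g$ minimizes $D(f)+\int(\kappa f^2-2fg)\dif\Q$ over $f\in\mathcal C_n$. As $n\to\infty$, these minimizers converge to the minimizer over the domain of the closure of $D$. So the closure of $D$ and the tagged process have the same resolvent.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
We use that the subtree below a newly visited vertex is unexplored, as in \cite{LPP96}. By irreducibility, it suffices to start at $o$. The walk is reversible for the measure $b$ and has conductances $c$.

Let $x\ne o$ and let $w$ be a child of $x$. Let $e=\{u,v\}$ be $\{x,w\}$ or an edge of $T_w$. Then
\[
\frac{c(e)}{c(\{x^-,x\})}\ge\frac{\beta^{|x|-|e|}}{s(u)s(v)},
\]
and this remains true when $s(x)$ is replaced by $1$ on the right-hand side. With this replacement, the lower bounds depend only on $T_w$. They define a transient network by Lemma \ref{lem:skeleton} and \eqref{eq:energy}. By Rayleigh's monotonicity principle, the walk from $x$ never visits $x^-$ with probability at least $\varphi(T_w)$, for a function $\varphi$ which is positive $\GW$-almost surely.

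\emph{Degrees.} Let $\mathcal R_n$ be the set of visited vertices in $V_n$, and let $\E$ average over the tree and the walk. The probability of visiting $x$ depends on $T_x$ only through $q(x^-,x)$, and it is a non-increasing function of $Z_x$. The events that the walk visits $x$ and never visits $x^-$ afterwards are disjoint for different $x\in V_n$. Using the first child of each $x$, we obtain $\E[|\mathcal R_n|]\le1/\E[\varphi]$. By the monotonicity in $Z_x$ and Chebyshev's association inequality,
\[
\E\Big[\sum_{x\in\mathcal R_n}Z^*(x)\Big]\le(1+\m)\m\,\E[|\mathcal R_n|]\le C.
\]
So almost surely, for all large $n$, every visited vertex $x\in B_n$ has $Z^*(x)\le n^2$.

\emph{Hitting times.} Let $x\in V_n$, and suppose that $x$ and all its ancestors have at most $n^2$ children. Let $R_{\mathrm{eff}}$ denote the effective resistance to infinity. By \eqref{eq:cond}, the expected time at $x$ for the walk started at $x$ is
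\[
b(x)R_{\mathrm{eff}}(x)\le Cn^2\beta^{-n}\big(R_{\mathrm{eff}}(o)+Cn^4\beta^n\big)\le Cn^6(1+R_{\mathrm{eff}}(o)),
\]
with a deterministic constant $C$. We combine this with $\E[|\mathcal R_n|]\le C$ and the Borel--Cantelli lemma. Almost surely, the time spent in $V_n$ is $O(n^8)$, so $V_n$ is reached within time $O(n^9)$.

\emph{Backtracking.} Apply Lemma \ref{lem:paths} with $\cA_M=\{\varphi\ge1/M\}$ and $\varepsilon=c_0/4$. For large $n$, every geodesic from $o$ to $V_n$ has at least $c_0n/4$ vertices of level greater than $c_0n/2$ which have a child $w$ with $\varphi(T_w)\ge1/M$. So after reaching $V_n$, the walk returns to a level of at most $c_0n/2$ with probability at most $(1-1/M)^{c_0n/4}$. Almost surely this happens for finitely many $n$ only.

If $t$ is large and $n$ is the largest level reached by time $t$, we conclude that $|Y_t|>c_0n/2$ and $t=O(n^9)$. Together with the bound on $Z^*$, this proves the lemma.
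\end{proof}

\end{document}
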